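# A short proof of mass quantization for the planar Choquard–Liouville equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gluck proved that the blow-up masses of the equation $-\Delta u=V\,(|x|^{-\mu}*e^{\lambda u}\chi_\Omega)\,e^{\lambda u}$ are positive multiples of $8\pi$. We give a short, self-contained proof. We rescale at the radius where a disc first captures all but $\pi$ of the mass. This shows that every blow-up mass either equals $8\pi$ or is a sum of blow-up masses that are smaller by at least $\pi$. No bubble selection, interaction estimate, sup + inf inequality or classification theorem is used. We also recover Gluck's concentration-compactness alternative and his sup + inf inequality.

## 1. Introduction

Fix $\mu\in(0,2)$, and put $\lambda=1-\mu/4$ and $Ig=|\cdot|^{-\mu}*g$. A *solution in* an open set $D\subset\mathbb R^2$ consists of a measurable set $\Omega\supset D$, a coefficient $V\ge0$ on $D$, and a measurable function $u:\Omega\to\mathbb R$, locally integrable in $D$, such that

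$$-\Delta u=f:=V\,(Ig)\,g\quad\text{in }\mathcal D'(D),\qquad g:=e^{\lambda u}\chi_\Omega .\tag{1}$$

We always assume a bound

$$\|V\|_{L^p(D)}+\|g\|_{L^q(\mathbb R^2)}\le c_0,\qquad\text{where }\ \frac2\mu<p\le\infty,\quad \frac1q=\lambda-\frac1{2p}.\tag{2}$$

For $p=\infty$ this is a bound on $\|V\|_\infty$ and $\int_\Omega e^u$. In a sequence of solutions, $p$ and $c_0$ are fixed, while $u_k$, $V_k$ and $\Omega_k$ may all vary. We write $f_k\rightharpoonup\nu$ for convergence of the measures $f_k\,dx$ against compactly supported continuous functions.

The main theorem is the following.

**Theorem 1 (quantization).** *Let $p=\infty$, and let $u_k$ be solutions in a domain $D$ such that $V_k$ converges locally uniformly to a continuous function. Suppose that $f_k\rightharpoonup\sum_{i=1}^n\alpha_i\delta_{a_i}$, with distinct $a_i\in D$ and $\alpha_i>0$. Then every $\alpha_i$ is a positive integer multiple of $8\pi$.*

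We also prove two companion results. Put

$$m_*=\frac{4\pi}{\lambda q}=4\pi\Big(1-\frac1{2\lambda p}\Big),$$

so that $m_*=4\pi$ when $p=\infty$.

**Theorem 2 (concentration-compactness).** *Let $D\subset\mathbb R^2$ be a domain. Let $u_k$ be solutions in open sets $D_k$, where each compact subset of $D$ lies in $D_k$ for large $k$. Along a subsequence, $f_k\rightharpoonup\nu$ for a finite measure $\nu$ on $D$, and one of the following holds.*

*(i) $u_k$ converges locally uniformly in $D$ to a real-valued continuous function.*

*(ii) There is a finite, possibly empty, set $S\subset D$ such that $u_k\to-\infty$ locally uniformly in $D\setminus S$, and $\nu=\sum_{a\in S}\alpha_a\delta_a$ with $\alpha_a\ge m_*$. For each $a\in S$ there are points $x_k\to a$ with $u_k(x_k)\to\infty$.*

**Theorem 3 (sup + inf).** *Let $p=\infty$ and $C_1>1$. Let $K$ be a compact subset of a domain $D$, and let $\Lambda$ be a family of functions that is equicontinuous at each point of $D$. There is $C_2=C_2(\mu,c_0,C_1,K,D,\Lambda)$ such that every solution in $D$ with $V\in\Lambda$ satisfies*

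$$\max_Ku+C_1\inf_Du\le C_2 .$$

### Previous work

For the local equation $-\Delta u=Ve^u$, the alternative is due to Brezis and Merle [1], the sup + inf inequality to Shafrir [13], and quantization to Li and Shafrir [6].

For equation (1), Theorems 1, 2 and 3 are due to Gluck [4, Theorems 1.3, 1.1 and 1.2, respectively]. Our statements contain his. They are marginally more general, because the sets $\Omega_k$ are arbitrary and Theorem 3 needs no positive lower bound on $V$.

To our knowledge, the proof in [4] is the only existing proof of Theorem 1. It follows Li and Shafrir. Besides Theorem 2 and a Harnack inequality on circles, it uses:

- the classification of entire solutions [3];
- Theorem 3;
- an exhaustive selection of bubbles, with estimates of their nonlocal interactions [4, Lemma 5.3];
- an induction over clusters of bubbles, with cases according to their mutual distances [4, Lemma 5.7].

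Recent quantization proofs for related equations [2, 10] also begin by extracting all the bubbles.

### What is new

The contribution is a proof of Theorem 1 that needs none of these four ingredients. We induct on the *value of the mass*, over all blow-up sequences at once, so we never have to locate the individual bubbles. The inductive step looks only at the outermost scale of concentration. There the surrounding neck has small mass by the choice of scale, and the enclosed mass forces decay along the neck. This argument is Section 4.

The nonlocal term is handled by one observation: $V\,Ig$ is a coefficient bounded in $L^{q'}$. Apart from scale invariance, its structure matters only in Section 3, where the number $8\pi$ is computed.

The only outside tools are the Hardy–Littlewood–Sobolev (HLS) inequality and textbook facts about the Laplacian [5].

Several devices are borrowed. Section 2 follows Brezis and Merle [1], and Corollary 5 is a variant of the Harnack inequality in [6, 4]. Rescaling by a concentration function is familiar from Lions [8]. Leaving a fixed small amount of energy outside the chosen disc is standard in bubble-tree constructions [11, 12]. Radial averages are used on necks in [9, 10]. The integral form of the Pohozaev identity in Section 3 is in the spirit of Xu [14].

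## 2. Local estimates

Define $\sigma\in(1,\infty)$ by $\frac1\sigma=\frac1q-\frac{2-\mu}2=\frac\mu4-\frac1{2p}$. The HLS inequality [7, Theorem 4.3] says that $I:L^q(\mathbb R^2)\to L^\sigma(\mathbb R^2)$ is bounded. Since $\frac1p+\frac1\sigma+\frac1q=1$, Hölder's inequality gives, for every measurable $E\subset D$,

$$\|V\,Ig\|_{L^{q'}(D)}\le C,\qquad \int_Ef\le C\Big(\int_Ee^{\lambda qu}\Big)^{1/q}.\tag{3}$$

Here $q'=q/(q-1)$ and $C=C(\mu,p,c_0)$. In particular $\int_Df\le C$.

A solution in $D$ is also a solution in every open subset of $D$, with the same $\Omega$. When $p=\infty$, the *rescaling*

$$v(y)=u(x_0+ry)+2\log r\tag{4}$$

is a solution in $(D-x_0)/r$ with the same $c_0$. Its coefficient is $V(x_0+ry)$, and its right-hand side is $r^2f(x_0+ry)$, because $4\lambda+\mu=4$. Thus rescaling preserves the mass $\int f$ of corresponding sets.

**Lemma 4.** *Suppose that $B_{4R}(x_0)\subset D$ and $\int_{B_{4R}(x_0)}f\le m<m_*$. Then $u$ has a continuous representative in $B_R(x_0)$, and*

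$$u(x)\le\tfrac19u(y)+C\qquad\text{for all }x,y\in B_R(x_0),$$

*where $C=C(\mu,p,c_0,m,R)$. Taking $y=x$ gives a uniform upper bound for $u$ in $B_R(x_0)$.*

*Proof.* Take $x_0=0$. In $B_{4R}$ write $u=P+h$, where

$$P(x)=\frac1{2\pi}\int_{B_{4R}}\log\frac{8R}{|x-y|}\,f(y)\,dy\ \ge0 .$$

By Weyl's lemma $h$ is harmonic. Also $h\le u\le e^{\lambda qu}/(\lambda q)$, so the mean value property and (2) give $h\le C_0$ in $B_{2R}$.

Choose $s>q$ with $\lambda sm<4\pi$. Either $f=0$ in $B_{4R}$ and $P=0$, or Jensen's inequality gives

$$e^{\lambda sP(x)}\le\int_{B_{4R}}\Big(\frac{8R}{|x-y|}\Big)^{\lambda sm/2\pi}\frac{f(y)\,dy}{\int_{B_{4R}}f}.$$

The exponent is less than $2$, so in both cases $\int_{B_{4R}}e^{\lambda sP}\le C$. Hence $\|e^{\lambda u}\|_{L^s(B_{2R})}\le C$. By (3), $\|f\|_{L^t(B_{2R})}\le C$, where $\frac1t=\frac1{q'}+\frac1s<1$.

Split the integral defining $P$ into the parts over $B_{2R}$ and $B_{4R}\setminus B_{2R}$. Hölder's inequality on the first part shows that $P$ is continuous and $0\le P\le C$ in $B_R$. Finally, Harnack's inequality in $B_{2R}$ gives $C_0-h(y)\le9\,(C_0-h(x))$ for $x,y\in B_R$. Together these prove the claim. ∎

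Since $f\in L^1(D)$, the lemma applies near every point of $D$. From now on we therefore take solutions to be continuous in $D$.

Write $\bar u(r)$ for the mean of $u$ over $\partial B_r$. If $\overline B_t\subset D$ and $0<s\le t$, then

$$\bar u(s)-\bar u(t)=\frac1{2\pi}\int_s^t\Big(\int_{B_r}f\Big)\frac{dr}r\ \ge\ \frac1{2\pi}\Big(\int_{B_s}f\Big)\log\frac ts .\tag{5}$$

The identity is the divergence theorem for smooth functions, and it extends to $u$ by mollification.

**Corollary 5.** *Let $p=\infty$. Suppose that $A_r=\{r/2<|x|<2r\}\subset D$ and $\int_{A_r}f\le2\pi$. Then $w(x)=u(x)+2\log|x|$ satisfies*

$$w\le C\quad\text{and}\quad w\le\theta\,\bar w(r)+C\qquad\text{on }\partial B_r,$$

*where $\theta\in(0,1)$ is an absolute constant and $C=C(\mu,c_0)$.*

*Proof.* By (4) we may take $r=1$, so that $w=u$ on the circle. Lemma 4 applies with $R=1/8$ at every point of $\partial B_1$. Any two points $x,y\in\partial B_1$ are joined by $30$ steps along the circle, each shorter than $1/8$. Hence $u(x)\le\theta u(y)+C$ with $\theta=9^{-30}$. Take $y=x$ for the first bound, and average over $y$ for the second. ∎

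**Proof of Theorem 2.** By (3), along a subsequence $f_k\rightharpoonup\nu$ with $\nu$ finite. The set $S=\{a\in D:\nu(\{a\})\ge m_*\}$ is finite.

Each point of $D\setminus S$ is the centre of a closed disc of $\nu$-measure less than $m_*$. By Lemma 4, it has a neighbourhood on which $u_k\le C$ and $\sup u_k\le\frac19\inf u_k+C$ for large $k$. Fix $z\in D\setminus S$, and pass to a subsequence along which $u_k(z)$ is bounded or tends to $-\infty$. Since $D\setminus S$ is connected, this behaviour propagates, and there are two cases.

*Case 1: $u_k$ is locally bounded in $D\setminus S$.* We claim that $S=\emptyset$. Otherwise, translate so that $0\in S$, and choose $\overline B_\rho\subset D$ containing no other point of $S$. By (5),

$$\liminf_k\bar u_k(r)\ge\frac2{\lambda q}\log\frac\rho r-C\qquad(0<r<\rho).$$

Jensen's inequality and Fatou's lemma then give, for some $c>0$,

$$c_0^q\ge\liminf_k\int_0^\rho2\pi r\,e^{\lambda q\bar u_k(r)}\,dr\ge c\int_0^\rho\frac{dr}r=\infty .$$

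So $S=\emptyset$. By (3), $\Delta u_k$ is bounded in $L^{q'}_{\rm loc}(D)$. Thus $u_k$ is bounded in $W^{2,q'}_{\rm loc}(D)$. Since $q'>1$, a subsequence converges locally uniformly. This is (i).

*Case 2: $u_k\to-\infty$ locally uniformly in $D\setminus S$.* By (3), $\nu$ is supported in $S$. Given $a\in S$, let $x_k$ maximize $u_k$ on a small closed disc about $a$ containing no other point of $S$. If $u_k(x_k)$ were bounded above along a subsequence, (3) would give $\nu(\{a\})\le Cr^{2/q}$ for all small $r$, which is false. So $u_k(x_k)\to\infty$, and this forces $x_k\to a$. This is (ii). ∎

## 3. Regular limits have mass $8\pi$

**Lemma 6.** *In Theorem 2, let $p=\infty$ and $D=\mathbb R^2$, and suppose that $V_k$ converges locally uniformly to a constant $\tau\ge0$. If (i) holds, then $\nu(\mathbb R^2)=8\pi$.*

*Proof.* Let $u=\lim u_k$ and $g=e^{\lambda u}$. The functions $g_k$ are bounded in $L^{1/\lambda}(\mathbb R^2)$ and converge to $g$ locally uniformly, hence weakly in $L^{1/\lambda}$. By HLS, $Ig_k\to Ig$ weakly in $L^{4/\mu}$. Since $V_kg_k\to\tau g$ locally uniformly, we get $\nu=f\,dx$ with $f=\tau(Ig)g$. So $u$ is a solution in $\mathbb R^2$. Put $M=\int f<\infty$.

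*Decay.* Corollary 5 applies for all large $r$. Hence $u$ is bounded above and $g\le C|x|^{-2\lambda}$. Since $\mu<2$, $2\lambda<2$ and $\mu+2\lambda>2$, homogeneity gives

$$Ig(x)\le C\int\frac{dy}{|x-y|^\mu|y|^{2\lambda}}=C'|x|^{2-\mu-2\lambda}=C'|x|^{2\lambda-2}.$$

Thus $f\le C|x|^{-2}$. Use this bound where $|x-y|<|x|/2$, and use $f\in L^1$ elsewhere, to obtain

$$|x|\int\frac{f(y)}{|x-y|}\,dy\le C.\tag{6}$$

*Representation.* Since $g$ is bounded, $f\in L^1\cap L^{4/\mu}$, and $4/\mu>2$. Therefore

$$P(x)=\frac1{2\pi}\int\log\frac{1+|y|}{|x-y|}\,f(y)\,dy$$

is a $C^1$ function with $-\Delta P=f$. From $|x-y|\le(1+|x|)(1+|y|)$ we get $P\ge-\frac M{2\pi}\log(1+|x|)$. So the harmonic function $u-P$ is at most $C+C\log(1+|x|)$, and it is constant by Liouville's theorem. Hence

$$\nabla u(x)=-\frac1{2\pi}\int\frac{x-y}{|x-y|^2}f(y)\,dy,\qquad |x|\,|\nabla u(x)|\le C.\tag{7}$$

*Pohozaev identity.* We compute $J=\int(x\cdot\nabla u)f\,dx$ in two ways. First insert (7) and symmetrize in $x$ and $y$. The double integral converges absolutely by (6), and

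$$J=-\frac1{4\pi}\iint\frac{x\cdot(x-y)+y\cdot(y-x)}{|x-y|^2}f(x)f(y)\,dx\,dy=-\frac{M^2}{4\pi}.$$

Next, a change of variables gives

$$\tau\iint\frac{g(tx)\,g(ty)}{|x-y|^\mu}\,dx\,dy=t^{-4\lambda}M\qquad(t>0).$$

By (7), $g(tx)+|\partial_t[g(tx)]|\le Cg(x)$ for $\frac12\le t\le2$. We may therefore differentiate under the integral at $t=1$. This gives $2\lambda J=-4\lambda M$, that is, $J=-2M$.

Hence $M^2=8\pi M$. If $M=0$, then $u$ is constant by (7), contradicting $e^u\in L^1(\mathbb R^2)$. So $M=8\pi$. ∎

## 4. Proof of Theorem 1

Call $\alpha>0$ a *blow-up mass* if there is a sequence of solutions in some disc $B_\rho(a)$, with $p=\infty$, such that $V_k$ converges uniformly to a continuous function $V$ and $f_k\rightharpoonup\alpha\delta_a$. Restricting to a small disc about $a_i$ shows that each $\alpha_i$ in Theorem 1 is a blow-up mass.

**Claim.** *Every blow-up mass $\alpha$ either equals $8\pi$ or is a finite sum of blow-up masses, each at most $\alpha-\pi$.*

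The Claim implies the theorem. Indeed, by induction on $n=0,1,2,\dots$, it shows that every blow-up mass $\alpha\le n\pi$ is a positive integer multiple of $8\pi$.

To prove the Claim, take a sequence realizing $\alpha$. After a fixed rescaling, the disc is $B_4$ and $a=0$.

**Step 1: rescaling at a level $m\in(0,\alpha)$.** The function

$$Q_k(r)=\max_{|x|\le1}\int_{B_r(x)}f_k\qquad(0\le r\le1)$$

is continuous and nondecreasing, with $Q_k(0)=0$. For each fixed $r>0$ we have $Q_k(r)\to\alpha$. So for large $k$ there are $r_k>0$ and $x_k\in\overline B_1$ with

$$\int_{B_{r_k}(x_k)}f_k=Q_k(r_k)=m,$$

and $r_k\to0$. Also $x_k\to0$, because $\int_{B_2\setminus B_\varepsilon}f_k\to0$ for every $\varepsilon>0$.

Put $R_k=1/r_k$ and $v_k(y)=u_k(x_k+r_ky)+2\log r_k$. These are solutions in $B_{3R_k}$ whose coefficients converge locally uniformly to the constant $V(0)$. Their right-hand sides $F_k$ satisfy

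$$\int_{B_1}F_k=m,\qquad\int_{B_{R_k}}F_k\to\alpha,\qquad\int_{B_{2R_k}}F_k\to\alpha .\tag{8}$$

By the definition of $Q_k$, for each fixed $y$ we also have $\int_{B_1(y)}F_k\le m$ when $k$ is large.

Apply Theorem 2 to $v_k$ with $D=\mathbb R^2$, and pass to the resulting subsequence. The limit $\nu$ of $F_k$ satisfies

$$m\le\nu(\mathbb R^2)\le\alpha,\qquad \nu(\{y\})\le m\quad\text{for all }y.$$

In case (i), Lemma 6 applies. In case (ii), the mass of each atom of $\nu$ is itself a blow-up mass, realized by $v_k$ on a small disc about that atom. Hence

$$\nu(\mathbb R^2)\ \text{ is either }8\pi\text{ or a nonempty finite sum of blow-up masses }\beta_j\text{ with }4\pi\le\beta_j\le m.\tag{9}$$

**Step 2: $\alpha\ge8\pi$.** Use Step 1 with any positive $m<\min\{\alpha,4\pi\}$. The second possibility in (9) cannot occur, so $8\pi=\nu(\mathbb R^2)\le\alpha$.

**Step 3: at the level $m=\alpha-\pi$ no mass is lost.** Use Step 1 again, now with $m=\alpha-\pi\ge7\pi$. By (9), the Claim follows once we show that $\nu(\mathbb R^2)=\alpha$.

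By (8), $\int_{B_{2R_k}\setminus B_1}F_k\le2\pi$ for large $k$. So Corollary 5 applies to $w_k=v_k+2\log|y|$ at every radius $r\in[2,R_k]$. In particular $\bar w_k(2)\le C$. Since $\int_{B_2}F_k\ge m>6\pi$, inequality (5) gives

$$\bar w_k(r)\le\bar w_k(2)+\Big(2-\frac m{2\pi}\Big)\log\frac r2\le C-\log r\qquad(2\le r\le R_k).$$

The second bound in Corollary 5 turns this into the pointwise estimate

$$e^{v_k(y)}\le C|y|^{-2-\theta}\qquad(2\le|y|\le R_k).$$

Now use (3), with $q=1/\lambda$. For every $L\ge2$,

$$\int_{B_{R_k}\setminus B_L}F_k\le C\Big(\int_{|y|\ge L}|y|^{-2-\theta}\,dy\Big)^\lambda\le CL^{-\lambda\theta},$$

with $C$ independent of $k$ and $L$. Together with (8), this yields

$$\nu(\overline B_L)\ge\limsup_k\int_{B_L}F_k\ge\alpha-CL^{-\lambda\theta}.$$

Letting $L\to\infty$ gives $\nu(\mathbb R^2)=\alpha$. This proves the Claim and Theorem 1. ∎

## 5. Proof of Theorem 3

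Theorem 3 was not used above. We deduce it by the blow-up argument of [2, 4].

Suppose that $\max_Ku_k+C_1\inf_Du_k\to\infty$ for some sequence of solutions with $V_k\in\Lambda$. Then $\max_Ku_k\to\infty$, so a subsequence is in case (ii) of Theorem 2. Choose $\rho>0$ so small that $K'=\{x:\operatorname{dist}(x,K)\le2\rho\}$ lies in $D$ and $S\cap K'\subset K$. Let $x_k$ maximize $u_k$ on $K'$. Along a further subsequence, $x_k\to a\in S\cap K$ and $V_k(a)\to\tau$.

Put $r_k=e^{-u_k(x_k)/2}\to0$ and $v_k(y)=u_k(x_k+r_ky)+2\log r_k$. For large $k$,

$$v_k\le0=v_k(0)\quad\text{on }\overline B_{\rho/r_k}.$$

By equicontinuity, the coefficients of $v_k$ converge locally uniformly to $\tau$.

Apply Theorem 2 to $v_k$ on $\mathbb R^2$. Case (ii) is impossible: the bound $v_k\le0$ would make its finite set empty, and then $v_k(0)\to-\infty$. By Lemma 6, the limit measure $\nu$ has mass $8\pi$. Since $C_1>1$, we can fix $L$ with $\nu(B_L)>4\pi(1+1/C_1)$. For large $k$, inequality (5) and the bound $\bar v_k(L)\le0$ give

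$$\inf_Du_k\le\bar v_k(\rho/r_k)-2\log r_k\le-2\Big(1+\frac1{C_1}\Big)\log\frac\rho{Lr_k}-2\log r_k= C-\frac{u_k(x_k)}{C_1}.$$

Since $\max_Ku_k\le u_k(x_k)$, this contradicts the choice of the sequence. ∎

## References

1. H. Brezis and F. Merle, *Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions*, Comm. Partial Differential Equations 16 (1991), 1223–1253.
2. P. Esposito and M. Lucia, *Harnack inequalities and quantization properties for the $n$-Liouville equation*, arXiv:2111.11781.
3. M. Gluck, *Classification of solutions to an elliptic equation on $\mathbb R^2$ with nonlocal nonlinearity*, Discrete Contin. Dyn. Syst. (2025).
4. M. Gluck, *Quantization for sequences of blow-up solutions to an elliptic equation having nonlocal exponential nonlinearity*, arXiv:2512.19865.
5. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
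6. Y. Y. Li and I. Shafrir, *Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two*, Indiana Univ. Math. J. 43 (1994), 1255–1270.
7. E. H. Lieb and M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.
8. P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The limit case, Part 1*, Rev. Mat. Iberoamericana 1 (1985), 145–201.
9. A. Malchiodi, *Compactness of solutions to some geometric fourth-order equations*, J. Reine Angew. Math. 594 (2006), 137–174.
10. A. Malchiodi, F. Malizia and L. Martinazzi, *Quantization for Palais–Smale sequences of the Liouville functional on closed surfaces*, arXiv:2609.21851.
11. D. McDuff and D. Salamon, *$J$-holomorphic Curves and Symplectic Topology*, American Mathematical Society, 2004, Chapter 4.
12. T. H. Parker, *Bubble tree convergence for harmonic maps*, J. Differential Geom. 44 (1996), 595–633.
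13. I. Shafrir, *A sup + inf inequality for the equation $-\Delta u=Ve^u$*, C. R. Acad. Sci. Paris Sér. I Math. 315 (1992), 159–164.
14. X. Xu, *Uniqueness and non-existence theorems for conformally invariant equations*, J. Funct. Anal. 222 (2005), 1–28.
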